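\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\rej}{\operatorname{rej}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\row}{\operatorname{row}}

\title{The Cost of Determinizing Probabilistic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rabin proved in 1963 that an $n$-state probabilistic automaton whose acceptance probabilities stay $\delta$ away from its cutpoint can be simulated by a deterministic automaton with $(1/\delta)^{O(n)}$ states. Lower bounds of Freivalds and Ambainis culminated in $c^n$ for an absolute constant $c$. This left open whether the base of the exponential has to grow as $\delta$ shrinks. We show that it does, and that the worst-case cost of determinization is $2^{\Theta(n\log(1/\delta))}$. The bound holds uniformly over all $n\ge 2$ and all sufficiently small $\delta$, already over a two-letter alphabet. More precisely, we construct automata that require $(\delta^{-1/2}/\log^4(1/\delta))^{n-1}$ deterministic states. When $n\ge\delta^{-1/2}$, our languages are finite and bideterministic, and the lower bound also applies to nondeterministic simulation. For bideterministic languages we improve Rabin's upper bound to $(4\delta^{-1/2})^n+1$, which determines the optimal base for this class up to a polylogarithmic factor.
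\end{abstract}

\section{Introduction}

A probabilistic finite automaton has finitely many states, but the distribution over these states can take infinitely many values. How much of this analog information can the automaton use? Rabin~\cite{Rabin63} gave an upper bound in the paper that introduced the model. Suppose that the acceptance probability of every word is at least $\delta$ away from the cutpoint. Then two distributions that are much closer than $\delta$ lead to the same decision on every continuation. Only $(1/\delta)^{O(n)}$ well-separated distributions fit in the simplex on $n$ states, so a deterministic automaton of that size recognizes the same language.

This bound allows each probabilistic state to replace about $\log(1/\delta)$ bits of deterministic memory. Whether it is tight is a long-studied question~\cite{Freivalds82,Ambainis96,Freivalds08}. The best answer known to us, for fixed $\delta$ and growing $n$, is that each state can replace a constant number of bits, with a constant that does not improve as $\delta$ decreases~\cite{Freivalds08}. There is a natural obstacle to doing better. A typical state carries probability about $1/n$, so changing the value stored in it moves the acceptance probability by far less than $\delta$. The stored values must therefore be protected by an error-correcting code. Moreover, isolation is required on \emph{every} word, so the automaton has to verify the code itself, using no more states than it spends on storage.

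We overcome this obstacle with an automaton that uses almost all of its states as analog storage and checks the code with the few that remain. As $\delta\to0$, each state then replaces at least $(\frac12-o(1))\log(1/\delta)$ bits, however large $n$ is. Thus Rabin's bound is tight up to a constant factor in the exponent, in both parameters at once. Logarithms are to base $2$ throughout.

\subsection{Overview of Our Results}
Let $D(n,\delta)$ be the largest number of deterministic states needed to simulate an $n$-state probabilistic automaton with a $\delta$-isolated cutpoint. All of our lower bounds use two letters and rational probabilities.
\begin{enumerate}
\item As a first step, we give an elementary construction showing that $D(n,\delta)\ge(2e(n-1)\delta)^{-(n-1)}$ (Theorem~\ref{thm:few}). This is optimal up to a constant factor for each fixed $n$, but it is vacuous when $n\ge1/\delta$.
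\item Our main construction gives a lower bound of $(\delta^{-1/2}/\log^4(1/\delta))^{n}$ for all sufficiently small $\delta$ and all $n\ge\delta^{-1/2}$, even against nondeterministic automata (Theorem~\ref{thm:main} and Corollary~\ref{cor:many}).
\item Together, these show that $\log D(n,\delta)=\Theta(n\log(1/\delta))$, with absolute implied constants (Corollary~\ref{cor:theta}).
\item For bideterministic languages, which include those of our main construction, we prove that $(4\delta^{-1/2})^n+1$ deterministic states suffice (Theorem~\ref{thm:upper}). For large $n$, the optimal base for this class is therefore $\delta^{-1/2}$ up to a polylogarithmic factor.
\end{enumerate}
For unrestricted languages and large $n$, we do not determine the leading constant in $\Theta(n\log(1/\delta))$. Our bounds place it between $\frac12-o(1)$ and $1$.

\subsection{Related Work}
Rabin's original bound~\cite{Rabin63} is $(1+|F|/\delta)^{n-1}$, where $F$ is the set of accepting states. We use the sharper form $(1+1/(2\delta))^{n-1}$; see Paz~\cite{Paz71}. Gabbasov and Murtazina~\cite{GM79} also refine Rabin's estimate, and Ablayev~\cite{Ablayev88,Ablayev91} studies how the isolation radius and the structure of a language constrain the number of probabilistic states. (We know these three papers only through abstracts and citations.) Milani and Pighizzini~\cite{MP01} show that one-letter alphabets behave differently, and give tight subexponential bounds for the cyclic part of the simulating automaton.

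The closest work to ours is on lower bounds. Freivalds~\cite{Freivalds82} gave an early superpolynomial gap, and Ambainis~\cite{Ambainis96} proved a bound of $\Omega(2^{n\log\log n/\log n})$. Freivalds~\cite{Freivalds08} then obtained $c^n$ for an absolute constant $c>1$, with better constants under Artin's conjecture. The idea of testing a random coordinate of a linear code with a small automaton is taken from that paper. What is new here is the use of such a test to protect a much larger analog memory, which is what makes the base grow with $1/\delta$.

Several of our tools are classical. Our code consists of multiples of an irreducible polynomial, as in Kasami's shortened cyclic codes~\cite{Kasami69} and Rabin's fingerprints~\cite{Rabin81}. We test it against a shift-register sequence, in the spirit of Alon, Goldreich, H\aa stad and Peralta~\cite{AGHP92}. Our upper bound uses Minty's parametrization of monotone sets~\cite{Minty62}; the same square-root phenomenon appears in the approximation of convex bodies by polytopes~\cite{Dudley74,BI75}.

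\section{Model}

A \emph{probabilistic finite automaton} (PFA) over a finite alphabet $\Sigma$ consists of a finite set of states $Q$ and three further elements:
\begin{enumerate}
\item an initial distribution $\pi$ on $Q$, written as a row vector;
\item a row-stochastic matrix $M_\sigma$ for each letter $\sigma\in\Sigma$;
\item a set $F\subseteq Q$ of accepting states, with indicator column vector $\mathbf 1_F$.
\end{enumerate}
For a word $w=\sigma_1\cdots\sigma_t$, let $M_w=M_{\sigma_1}\cdots M_{\sigma_t}$. The acceptance probability of $w$ is $\acc(w)=\pi M_w\mathbf 1_F$, and its rejection probability is $\rej(w)=1-\acc(w)$.

\begin{definition}
Let $0<\delta\le\frac12$. A cutpoint $\lambda\in[0,1]$ is \emph{$\delta$-isolated} if $|\acc(w)-\lambda|\ge\delta$ for every $w\in\Sigma^*$. In that case we say that the PFA recognizes $L=\{w:\acc(w)>\lambda\}$ \emph{with radius $\delta$}.
\end{definition}

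A \emph{mixture} of PFAs is their disjoint union, with an initial distribution that is a convex combination of theirs. Its rejection probability is the same convex combination of their rejection probabilities.

\begin{remark}
The location of the cutpoint is not important. If $\lambda\ge\frac12$, mix the automaton, at weight $1/(2\lambda)$, with a one-state automaton that always rejects. This moves the cutpoint to $\frac12$ and leaves a radius of at least $\delta/2$. The case $\lambda<\frac12$ is symmetric.
\end{remark}

\subsection{Measures of Interest}
The \emph{residuals} of a language $L$ are the sets $u^{-1}L=\{v:uv\in L\}$ for $u\in\Sigma^*$. By the Myhill--Nerode theorem, the number of distinct residuals is the number of states of the smallest complete deterministic finite automaton (DFA) for $L$. Formally, $D(n,\delta)$ is the largest number of residuals of a language recognized with radius $\delta$ by a PFA with at most $n$ states. We write $D_2(n,\delta)$ for the same quantity when $\Sigma=\{a,b\}$.

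\begin{definition}
A regular language is \emph{bideterministic} if any two of its residuals are either equal or disjoint.
\end{definition}

These are the zero-reversible languages of Angluin~\cite{Angluin82}: their minimal automata, with the dead state removed, remain deterministic when reversed.

\section{Preliminaries}

We first record the upper bound that we aim to match. Appendix~\ref{app:rabin} contains the usual packing proof.

\begin{claim}[\cite{Rabin63,Paz71}]\label{clm:rabin}
$D(n,\delta)\le\left(1+\frac1{2\delta}\right)^{n-1}$.
\end{claim}

We also use Chebyshev-type bounds on the product of the primes up to $\ell$ (see~\cite{RS62}):
\begin{equation}\label{eq:primes}
2^\ell\;<\;\prod_{p\le\ell}p\;<\;4^\ell\qquad\text{for all }\ell\ge41 .
\end{equation}

\paragraph{Analog Storage}
Both of our constructions store integers in the following transition structure.

\begin{definition}
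The \emph{leaky ring} of length $r$ and rate $q\in(0,1)$ has states $0,\dots,r-1$ and an absorbing state $\bot$. The letter $b$ sends each state $i$ to $i-1 \bmod r$. The letter $a$ fixes every state other than $0$. On state $0$, it stays with probability $q$ and moves to $\bot$ with probability $1-q$.
\end{definition}

Let $|w|_b$ be the number of $b$'s in $w$. Let $c_i(w)$ be the number of occurrences of $a$ in $w$ such that the number of earlier $b$'s is congruent to $i$ modulo $r$.

\begin{claim}\label{clm:ring}
Started in state $i$, the leaky ring is in state $i-|w|_b\bmod r$ with probability $q^{c_i(w)}$ after reading $w$. Otherwise it is in $\bot$.
\end{claim}

\begin{proof}
Until it is absorbed, the run is in state $0$ exactly when the number of $b$'s read is congruent to $i$. It survives each $a$ read at such a time with probability $q$, and survives all other letters.
\end{proof}

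\section{A Lower Bound for Few States}

When $n$ is small compared with $1/\delta$, the automaton can afford to inspect one cell of the ring at a time. The resulting bound is simple and may be folklore.

\begin{theorem}\label{thm:few}
For all $n\ge2$ and $0<\delta\le\frac12$, we have $D_2(n,\delta)\ge\big(2e(n-1)\delta\big)^{-(n-1)}$.
\end{theorem}

\begin{proof}
Let $r=n-1$ and $k=\lfloor1/(2er\delta)\rfloor$. If $k=0$ the bound is trivial, so assume $k\ge1$. Take the leaky ring of length $r$ and rate $q=k/(k+1)$. Start it uniformly on $\{0,\dots,r-1\}$ and let $F=\{0\}$. By Claim~\ref{clm:ring},
\[
\acc(w)=\frac{q^{c_i(w)}}{r},\qquad\text{where } i=|w|_b\bmod r .
\]
Place the cutpoint halfway between $q^{k-1}/r$ and $q^k/r$. These two values differ by $q^k/(kr)\ge1/(ekr)\ge2\delta$, so the cutpoint is $\delta$-isolated. A word $w$ is in the language exactly when $c_i(w)\le k-1$ for $i=|w|_b\bmod r$.

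For $x\in\{0,\dots,k\}^r$, let $u_x=a^{x_0}b\cdots a^{x_{r-1}}b$. If $x_i<x'_i$, then the word $b^ia^{k-1-x_i}$ belongs to the residual of $u_x$ and not to that of $u_{x'}$. Hence there are at least $(k+1)^r\ge(2er\delta)^{-r}$ residuals.
\end{proof}

\section{A Lower Bound for Many States}

Theorem~\ref{thm:few} loses a factor of $n$ in the base because each decision depends on a single cell. We now make every decision depend on an average over the whole ring.

\subsection{The Construction}

The input describes two integer arrays $x$ and $y$, each with $N$ entries of magnitude at most $k$. The automaton decides whether $x+y=0$, as follows.
\begin{enumerate}
\item A leaky ring with about $N$ states computes the average of $q^{x_i+y_i}$, up to a fixed factor. A small deterministic test ensures that $\sum_i(x_i+y_i)=0$. By convexity, the average is then smallest when $x+y=0$.
\item If a fraction $\beta$ of the entries of $x+y$ are nonzero, the average exceeds its minimum by $\Omega(\beta/k^2)$. We require every row of $x$ and $y$ to lie in a code. This forces $\beta\ge1/\mathrm{polylog}(k)$ whenever $x+y\ne0$, regardless of $N$.
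\item The code is tested one row at a time, and the same states are reused for every row. With $\mathrm{polylog}(k)$ rows, these tests need only $O(N/\log k)$ states.
\end{enumerate}

Fix integers $k\ge2^{39}$ and $s\ge1$, and set
\begin{equation}\label{eq:params}
\ell=\lceil\log k\rceil+2,\qquad d=\ell s,\qquad m=\ell^2s,\qquad R=\ell^3,\qquad N=Rm=\ell^5s .
\end{equation}
Thus $\ell\ge41$ and $2^{\ell-3}\le k\le2^{\ell-2}$. The arrays will have $R$ rows of length $m$. All indices start at $0$, and the \emph{weight} of a vector is its number of nonzero entries.

\paragraph{The Code}
We need a code of high rate and large distance in which every non-codeword violates many parity checks. We also need the checks to be shifts of a single sequence. This lets the automaton remember just the sum of the index of its check and its position in the row, rather than both.

\begin{lemma}\label{lem:code}
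For every prime $p$ there is a sequence $h^p_0,h^p_1,\ldots\in\F_p$ such that the linear map
\[
\Phi_p:\F_p^m\to\F_p^{2d},\qquad \Phi_p(u)_j=\sum_{i=0}^{m-1}h^p_{j+i}\,u_i\qquad(0\le j<2d)
\]
has the following properties:
\begin{enumerate}
\item its rank is at most $d$;
\item every nonzero vector in its kernel has weight more than $s$;
\item every nonzero vector in its image has weight more than $s$.
\end{enumerate}
\end{lemma}

The full proof is in Appendix~\ref{app:code}.

\begin{proof}[Proof sketch]
We let $h^p$ satisfy a linear recurrence whose characteristic polynomial is irreducible of degree $d$. A vector of low weight rules out fewer than $\ell$ such polynomials through the second property, and at most one through the third. There are too few vectors of low weight to rule out all of them.
\end{proof}

Define the subgroup $\Lambda\subseteq\Z^m$ and the code $\cC$ by
\[
\Lambda=\{u\in\Z^m:\ \Phi_p(u\bmod p)=0\text{ for all primes }p\le\ell\},\qquad \cC=\Lambda\cap\{-k,\dots,k\}^m .
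\]
Note that $\cC=-\cC$.

\begin{lemma}\label{lem:lattice}
We have $|\cC|\ge(k/4)^m$. Moreover, every nonzero $z\in\Lambda$ with $\|z\|_\infty\le2k$ has weight more than $s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:code} and~\eqref{eq:primes}, the index of $\Lambda$ in $\Z^m$ is at most $\prod_{p\le\ell}p^d\le4^{\ell d}=4^m$. Some coset of $\Lambda$ therefore contains at least $(k+1)^m/4^m$ points of $\{0,\dots,k\}^m$. Subtracting one of these points from each of them gives that many elements of $\cC$.

For the second part, take a nonzero entry of $z$. Its magnitude is at most $2k<2^\ell$, so by~\eqref{eq:primes} some prime $p\le\ell$ does not divide it. Then $z\bmod p$ is a nonzero vector in the kernel of $\Phi_p$. It has weight more than $s$, and hence so does $z$.
\end{proof}

\paragraph{The Language}
For $u\in\{-k,\dots,k\}^m$, let
\[
\row(u)=a^{k+1+u_0}\,b\;a^{k+1+u_1}\,b\cdots a^{k+1+u_{m-1}}\,b\;b .
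\]
Every block of $a$'s is nonempty, so the factor $bb$ marks the end of a row. For an array $x\in\{-k,\dots,k\}^{R\times m}$ with rows $x_0,\dots,x_{R-1}$, let $\enc(x)=\row(x_0)\cdots\row(x_{R-1})$. The map $\enc$ is injective, and $\enc(x)$ contains exactly $r=R(m+1)$ letters $b$, the last of which ends the word. Our language is
\[
L=\{\enc(x)\enc(-x):\ x\in\cC^R\}.
\]
We call a word \emph{well formed} if it equals $\enc(x)\enc(y)$ for arrays $x,y\in\{-k,\dots,k\}^{R\times m}$ such that the entries of $x+y$ sum to zero.

\paragraph{The Automaton}
The automaton has three kinds of components.

\medskip\noindent\emph{Format tests.} Let $K=\lceil\sqrt{2kN}\,\rceil$. We use five separate DFAs, which check the following conditions:
\begin{enumerate}
\item the word belongs to $((a^+b)^mb)^*$, using $2m+2$ states;
\item no run of $a$'s is longer than $2k+1$, using $2k+3$ states;
\item the factor $bb$ occurs exactly $2R$ times, using $4R+3$ states;
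\item the number of $a$'s is congruent to $2N(k+1)$ modulo $K$, using $K$ states;
\item the same congruence holds modulo $K+1$, using $K+1$ states.
\end{enumerate}

\noindent\emph{Row tests.} There is one row test for each prime $p\le\ell$. It has an absorbing rejecting state, and all of its other states are accepting. Each of those states consists of a pointer $J\in\{0,\dots,m+2d-1\}$, a running sum $S\in\F_p$, and a flag in $\{a,b\}$. To \emph{restart} means to draw $j$ uniformly from $\{0,\dots,2d-1\}$, set the flag to $b$, and set
\[
J=j,\qquad S=-(k+1)\sum_{i=0}^{m-1}h^p_{j+i}.
\]
The initial distribution is that of a restart. The transitions are as follows.
\begin{enumerate}
\item On $a$: add $h^p_J$ to $S$ and set the flag to $a$.
\item On $b$ with flag $a$: increase $J$ by one and set the flag to $b$. If $J$ would leave its range, move to the rejecting state instead.
\item On $b$ with flag $b$: restart if $S=0$, and move to the rejecting state otherwise.
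\end{enumerate}

\noindent\emph{The ring.} We use the leaky ring of length $r=R(m+1)$ and rate $q=k/(k+1)$. It starts uniformly on the $N$ states $\rho(m+1)+i$ with $0\le\rho<R$ and $0\le i<m$. Its only accepting state is $\bot$.

\medskip
The automaton $\cA$ is the mixture that gives weight $\eta=1/(8\ell^2)$ to the ring and splits the remaining weight equally among the format tests and the row tests. There are at most $\ell$ tests in total, so each has weight at least $1/(2\ell)$.

\subsection{Size and Isolation Guarantees}

\begin{theorem}\label{thm:main}
Let $k\ge2^{39}$ be an integer and let $\ell=\lceil\log k\rceil+2$. For every $n\ge2k\ell^2$, there is a finite bideterministic language $L\subseteq\{a,b\}^*$ such that:
\begin{enumerate}
\item $L$ is recognized with radius $1/(16000\,k^2\ell^7)$ by a PFA with at most $n$ states;
\item every nondeterministic finite automaton (NFA) for $L$ has at least $(k/1024)^n$ states.
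\end{enumerate}
\end{theorem}

Choosing $k$ as a function of the radius gives the following.

\begin{corollary}\label{cor:many}
There is an absolute constant $\delta_0>0$ with the following property. For all $\delta\le\delta_0$ and $n\ge\delta^{-1/2}$, some PFA over $\{a,b\}$ with at most $n$ states recognizes, with radius $\delta$, a finite bideterministic language for which every NFA has at least $\big(\delta^{-1/2}/\log^4(1/\delta)\big)^n$ states.
\end{corollary}

\begin{proof}
Take $k=\big\lfloor\delta^{-1/2}/(200\log^{7/2}(1/\delta))\big\rfloor$. For small enough $\delta$ we have $k\ge2^{39}$ and $\ell\le\log(1/\delta)$. It follows that $16000k^2\ell^7\le1/\delta$ and $2k\ell^2\le\delta^{-1/2}\le n$, so Theorem~\ref{thm:main} applies. Finally, $k/1024\ge\delta^{-1/2}/\log^4(1/\delta)$ for small enough $\delta$.
\end{proof}

\begin{corollary}\label{cor:theta}
For all sufficiently small $\delta$ and all $n\ge2$,
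\[
\left(\frac{\delta^{-1/2}}{\log^4(1/\delta)}\right)^{n-1}\le\;D_2(n,\delta)\;\le\;D(n,\delta)\;\le\;\left(1+\frac1{2\delta}\right)^{n-1}.
\]
In particular, both $\log D_2(n,\delta)$ and $\log D(n,\delta)$ are $\Theta(n\log(1/\delta))$, uniformly in $n$ and $\delta$.
\end{corollary}

\begin{proof}
The upper bound is Claim~\ref{clm:rabin}. For $n\ge\delta^{-1/2}$, the lower bound follows from Corollary~\ref{cor:many}. For $n<\delta^{-1/2}$, the base in Theorem~\ref{thm:few} is at least $\delta^{-1/2}/(2e)$, which suffices.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}}
We use four lemmas. They describe the tests, the ring, the size of $\cA$, and the residuals of $L$, in that order.

\begin{lemma}\label{lem:tests}
A word passes all five format tests if and only if it is well formed. Now let $\enc(x)\enc(y)$ be well formed. If $x,y\in\cC^R$, then every row test accepts it with probability $1$. Otherwise, some row test rejects it with probability at least $1/(2\ell)$.
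\end{lemma}

\begin{proof}
The first three format tests together say that the word is $\enc(x)\enc(y)$ for some $x,y\in\{-k,\dots,k\}^{R\times m}$. Such a word has $2N(k+1)+Z$ letters $a$, where $Z$ is the sum of the entries of $x+y$. The last two tests say that $K(K+1)$ divides $Z$. Since $|Z|\le2kN<K(K+1)$, this holds exactly when $Z=0$.

Suppose that the row test for $p$ restarts with the value $j$ and then reads $\row(u)$. Its pointer equals $j+i$ during the $i$-th block of $a$'s, and never exceeds $j+m\le m+2d-1$. Just before the last $b$, the flag is $b$ and the running sum is
\[
-(k+1)\sum_{i=0}^{m-1}h^p_{j+i}+\sum_{i=0}^{m-1}(k+1+u_i)\,h^p_{j+i}=\Phi_p(u\bmod p)_j .
\]
If every row lies in $\cC$, this sum is always zero, and the test never rejects. Otherwise, there are a row $u$ and a prime $p\le\ell$ with $\Phi_p(u\bmod p)\ne0$. By Lemma~\ref{lem:code}, more than $s$ of the $2d$ entries of this vector are nonzero. When the test for $p$ reaches this row, it has either rejected already or just restarted. In the second case it rejects at the end of the row with probability at least $s/(2d)=1/(2\ell)$.
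\end{proof}

\begin{lemma}\label{lem:convex}
Let $\mu=q^{2k+2}$ and $\gamma=1/(1000k^2\ell^5)$. Let $\enc(x)\enc(y)$ be well formed, with $x,y\in\cC^R$. The ring rejects this word with probability exactly $\mu$ if $y=-x$, and with probability at least $\mu+\gamma$ otherwise.
\end{lemma}

\begin{proof}
Let $z=x+y$. Each half of the word turns the ring exactly once, so the count $c_{\rho(m+1)+i}$ of the word is $2k+2+z_{\rho,i}$. By Claim~\ref{clm:ring}, the rejection probability is
\[
\frac{\mu}{N}\sum_{\rho,i}e^{-\theta z_{\rho,i}},\qquad\text{where }\theta=\ln\Big(1+\frac1k\Big)\in\Big[\frac1{2k},\frac1k\Big].
\]
This equals $\mu$ when $z=0$.

Suppose that $z\ne0$. Some row of $z$ is a nonzero element of $\Lambda$ with entries of magnitude at most $2k$. Lemma~\ref{lem:lattice} then gives $\sum_{\rho,i}z_{\rho,i}^2\ge s$. By Taylor's theorem, $e^{-t}\ge1-t+t^2/(2e^2)$ for $|t|\le2$. We apply this with $t=\theta z_{\rho,i}$. The linear terms cancel because the word is well formed, and we obtain
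\[
\frac1N\sum_{\rho,i}e^{-\theta z_{\rho,i}}\;\ge\;1+\frac{\theta^2s}{2e^2N}\;\ge\;1+\frac1{8e^2k^2\ell^5}.
\]
Since $(1+1/k)^{k+1}\le4$, we have $\mu\ge1/16$. The lemma follows from $128e^2<1000$.
\end{proof}

\begin{lemma}\label{lem:size}
If $N\ge k\ell^2$, then $\cA$ has at most $(1+7/\ell)N$ states.
\end{lemma}

\begin{proof}
The ring has $N+R+1$ states. The row test for $p$ has $2(m+2d)p+1\le4mp+1$ states. So the row tests together have at most
\[
2m\ell(\ell+1)+\ell\;\le\;3m\ell^2\;=\;3N/\ell
\]
states. The format tests have $2m+2k+4R+2K+9$ states, and $k\le N/\ell^2$ gives $2K\le3N/\ell+2$. The total is at most
\[
N+6N/\ell+(2m+2k+5R+12).
\]
Each of $m$, $k$, $R$ and $1$ is at most $N/\ell^2$, so the last term is at most $21N/\ell^2\le N/\ell$.
\end{proof}

\begin{lemma}\label{lem:language}
The language $L$ is bideterministic, and every NFA for $L$ has at least $(k/4)^N$ states.
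\end{lemma}

\begin{proof}
Every word of $L$ has $2r$ letters $b$, and its first half ends at the $r$-th of them. Either half determines the whole word. Suppose that $uv$ and $u'v$ both belong to $L$. If $|v|_b\le r$, then each of $u$ and $u'$ contains the entire first half of its word, so both residuals equal $\{v\}$. If $|v|_b>r$, then the two words have the same second half, so $uv=u'v$ and $u=u'$. Thus residuals that intersect are equal.

The size bound is the standard fooling-set argument. Given an NFA for $L$, fix an accepting run on $\enc(x)\enc(-x)$ for each $x\in\cC^R$, and consider the state it reaches after $\enc(x)$. If distinct $x$ and $x'$ gave the same state, the NFA would accept $\enc(x)\enc(-x')\notin L$. So there are at least $|\cC|^R$ states, and $|\cC|^R\ge(k/4)^N$ by Lemma~\ref{lem:lattice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $s=\big\lfloor n/\big(\ell^5(1+7/\ell)\big)\big\rfloor$ in~\eqref{eq:params}. Since $\ell\ge41$, we have $n\ge k\ge2^{\ell-3}\ge\ell^6$. Hence $s\ge1$ and
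\[
N\;\ge\;n(1-7/\ell)-\ell^5\;\ge\;n(1-8/\ell)\;\ge\;n/2\;\ge\;k\ell^2 .
\]
By Lemma~\ref{lem:size}, $\cA$ has at most $(1+7/\ell)N\le n$ states.

To prove isolation, consider any word $w\in\{a,b\}^*$. There are three cases.
\begin{enumerate}
\item The word is not well formed, or one of its rows lies outside $\cC$. By Lemma~\ref{lem:tests}, some test rejects with probability at least $1/(2\ell)$. This test has weight at least $1/(2\ell)$, so
\[
\rej(w)\ge\frac1{4\ell^2}=2\eta\ge\eta(\mu+\gamma).
\]
\item The word is well formed and all of its rows lie in $\cC$, but $w\notin L$. By Lemma~\ref{lem:convex}, $\rej(w)\ge\eta(\mu+\gamma)$.
\item The word belongs to $L$. Then no test rejects, and $\rej(w)=\eta\mu$ by Lemma~\ref{lem:convex}.
\end{enumerate}
With the cutpoint $\lambda=1-\eta\mu-\eta\gamma/2$, the automaton therefore recognizes $L$ with radius $\eta\gamma/2=1/(16000k^2\ell^7)$.

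Finally, $L$ is finite, and it is bideterministic by Lemma~\ref{lem:language}. By the same lemma and $k/4\le2^\ell$, every NFA for $L$ has at least
\[
(k/4)^N\;\ge\;(k/4)^n\,(k/4)^{-8n/\ell}\;\ge\;(k/4)^n\,2^{-8n}\;=\;(k/1024)^n
\]
states.
\end{proof}

\section{An Upper Bound for Bideterministic Languages}

The square root in Corollary~\ref{cor:many} comes from the second-order term in Lemma~\ref{lem:convex}. We now show that it cannot be avoided for bideterministic languages, or more generally when each residual has a suffix that it shares with few others.

\begin{theorem}\label{thm:upper}
Let $L$ be recognized with radius $\delta$ by an $n$-state PFA over any alphabet. Suppose that every nonempty residual of $L$ contains a word that belongs to at most $\tau$ residuals, where $\tau\ge1$. Then $L$ has at most
\[
(2\tau-1)\big(4\delta^{-1/2}\big)^n+1
\]
residuals. In particular, a bideterministic $L$ has at most $(4\delta^{-1/2})^n+1$ residuals.
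\end{theorem}

Combined with Corollary~\ref{cor:many}, this gives the optimal base for the class.

\begin{corollary}
For $\delta\le\delta_0$ and $n\ge\delta^{-1/2}$, the worst-case cost of determinizing an $n$-state PFA that recognizes a bideterministic language with radius $\delta$ is $\delta^{-(1/2+o(1))n}$. Here the $o(1)$ term tends to zero with $\delta$, uniformly in $n$.
\end{corollary}

The proof of Theorem~\ref{thm:upper} is again a packing argument. Instead of packing the distributions reached by prefixes, we pack their sums with the acceptance vectors of matching suffixes.

\begin{lemma}\label{lem:monotone}
Let $x_1,\dots,x_H$ be probability vectors in $\mathbb R^n$, let $y_1,\dots,y_H\in[0,1]^n$, and let $0<\delta\le\frac12$. If $\langle x_i-x_j,\,y_i-y_j\rangle\ge4\delta$ for all $i\ne j$, then $H\le(4\delta^{-1/2})^n$.
\end{lemma}

\begin{proof}
Let $z_i=nx_i+y_i$. The inequality $\|f+g\|_2^2\ge4\langle f,g\rangle$ gives, for $i\neq j$,
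\[
\|z_i-z_j\|_2^2\;\ge\;4n\,\langle x_i-x_j,\,y_i-y_j\rangle\;\ge\;16n\delta .
\]
Thus $\|z_i-z_j\|_\infty\ge4\sqrt\delta$, and the open axis-parallel cubes of side $4\sqrt\delta$ centered at the points $z_i$ are disjoint.

Each $z_i$ is nonnegative and has coordinate sum at most $2n$. After a translation by $2\sqrt\delta$ in every coordinate, all the cubes lie in the nonnegative orthant, and their points have coordinate sum at most $(2+4\sqrt\delta)n\le5n$. The simplex defined by these two conditions has volume $(5n)^n/n!\le(5e)^n$. Hence $H(4\sqrt\delta)^n\le(5e)^n$, and the lemma follows from $5e<16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
List the distinct nonempty residuals as $u_i^{-1}L$, and in each choose a word $v_i$ that belongs to at most $\tau$ residuals. Form a graph in which $i\ne j$ are adjacent if $u_jv_i\in L$ or $u_iv_j\in L$. Each $v_i$ accounts for at most $\tau-1$ edges, all incident to $i$. So every nonempty subgraph has a vertex of degree at most $2\tau-2$, and the graph can be properly colored with $2\tau-1$ colors.

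Let $x_i=\pi M_{u_i}$ and $y_i=M_{v_i}\mathbf 1_F$, so that $\langle x_i,y_j\rangle=\acc(u_iv_j)$. For distinct $i$ and $j$ of the same color,
\[
\langle x_i-x_j,\,y_i-y_j\rangle\;\ge\;2(\lambda+\delta)-2(\lambda-\delta)=4\delta .
\]
By Lemma~\ref{lem:monotone}, each color class has at most $(4\delta^{-1/2})^n$ members. Adding the empty residual gives the bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ablayev88} F.~M. Ablayev. Influence of the degree of isolation of the cutpoint on the number of states of a probabilistic automaton. \emph{Mathematical Notes}, 44(3):639--643, 1988.

\bibitem{Ablayev91} F.~M. Ablayev. Comparative complexity of probabilistic and deterministic automata. \emph{Diskretnaya Matematika}, 3(2):114--120, 1991. In Russian.

\bibitem{AGHP92} N.~Alon, O.~Goldreich, J.~H\aa stad, and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms}, 3(3):289--304, 1992.

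\bibitem{Ambainis96} A.~Ambainis. The complexity of probabilistic versus deterministic finite automata. In \emph{Proceedings of ISAAC}, LNCS 1178, 1996.

\bibitem{Angluin82} D.~Angluin. Inference of reversible languages. \emph{Journal of the ACM}, 29(3):741--765, 1982.

\bibitem{BI75} E.~M. Bronshtein and L.~D. Ivanov. The approximation of convex sets by polyhedra. \emph{Siberian Mathematical Journal}, 16(5):852--853, 1975.

\bibitem{Dudley74} R.~M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{Journal of Approximation Theory}, 10(3):227--236, 1974.

\bibitem{Freivalds82} R.~Freivalds. On the growth of the number of states in result of determinization of probabilistic finite automata. \emph{Avtomatika i Vychislitel'naya Tekhnika}, no.~3, 39--42, 1982. In Russian.

\bibitem{Freivalds08} R.~Freivalds. Non-constructive methods for finite probabilistic automata. \emph{International Journal of Foundations of Computer Science}, 19(3):565--580, 2008.

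\bibitem{GM79} N.~Z. Gabbasov and T.~A. Murtazina. Improving the estimate of Rabin's reduction theorem. In \emph{Algorithms and Automata}, pages 7--10. Kazan University, 1979. In Russian.

\bibitem{Kasami69} T.~Kasami. An upper bound on $k/n$ for affine-invariant codes with fixed $d/n$. \emph{IEEE Transactions on Information Theory}, 15(1):174--176, 1969.

\bibitem{MP01} M.~Milani and G.~Pighizzini. Tight bounds on the simulation of unary probabilistic automata by deterministic automata. \emph{Journal of Automata, Languages and Combinatorics}, 6(4):481--492, 2001.

\bibitem{Minty62} G.~J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Mathematical Journal}, 29(3):341--346, 1962.

\bibitem{Paz71} A.~Paz. \emph{Introduction to Probabilistic Automata}. Academic Press, 1971.

\bibitem{Rabin63} M.~O. Rabin. Probabilistic automata. \emph{Information and Control}, 6(3):230--245, 1963.

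\bibitem{Rabin81} M.~O. Rabin. Fingerprinting by random polynomials. Technical Report TR-15-81, Harvard University, 1981.

\bibitem{RS62} J.~B. Rosser and L.~Schoenfeld. Approximate formulas for some functions of prime numbers. \emph{Illinois Journal of Mathematics}, 6(1):64--94, 1962.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

\subsection{Proof of Claim~\ref{clm:rabin}}\label{app:rabin}

The bound increases with $n$, so we may assume that the PFA has exactly $n$ states. Let $\Delta$ be the probability simplex on these states. Choose one prefix $u$ for each residual, and associate with it the point $x=\pi M_u\in\Delta$.

Two such points $x,x'$ are distinguished by some suffix $v$. The vector $y=M_v\mathbf 1_F\in[0,1]^n$ then satisfies $|\langle x-x',y\rangle|\ge2\delta$. The entries of $x-x'$ sum to zero, so $|\langle x-x',y\rangle|\le\frac12\|x-x'\|_1$. Hence $\|x-x'\|_1\ge4\delta$.

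Any two points in the relative interior of $\Delta$ are at $\ell_1$-distance less than $2$. The simplices $x+2\delta\Delta$ therefore have disjoint relative interiors. They all lie in $(1+2\delta)\Delta$, and comparing $(n-1)$-dimensional volumes shows that there are at most $\big((1+2\delta)/(2\delta)\big)^{n-1}$ of them. \qed

\subsection{Proof of Lemma~\ref{lem:code}}\label{app:code}

Identify $u\in\F_p^m$ with the polynomial $u(T)=\sum_iu_iT^i$. For $y\in\F_p^{2d}$, let $\varphi_y$ be the linear functional on polynomials of degree less than $2d$ that is defined by $\varphi_y(T^j)=y_j$. Call a monic irreducible polynomial $f\in\F_p[T]$ of degree $d$ \emph{bad} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $f$ divides some nonzero $u\in\F_p^m$ of weight at most $s$;
\item[(b)] for some nonzero $y\in\F_p^{2d}$ of weight at most $s$, the functional $\varphi_y$ vanishes on all multiples of $f$ of degree less than $2d$.
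\end{enumerate}

We first show that some $f$ is not bad. Let $V$ be the number of vectors in $\F_p^m$ of weight at most $s$. Since $m=\ell^2s$ and $e\ell^2\le2^{\ell/2-1}$ for $\ell\ge41$,
\[
V\;\le\;\binom ms p^s\;\le\;(e\ell^2p)^s\;\le\;p^{\ell s/2}\;=\;p^{d/2}.
\]
A nonzero polynomial of degree less than $m=\ell d$ has at most $\ell-1$ monic irreducible factors of degree $d$. So at most $(\ell-1)V$ polynomials satisfy (a).

Next, let $f\ne g$ be monic irreducible polynomials of degree $d$. They are coprime, so the linear map $(A,B)\mapsto Af+Bg$ is injective on pairs of polynomials of degree less than $d$. By counting dimensions, its image consists of all polynomials of degree less than $2d$. A nonzero $y$ therefore cannot witness (b) for both $f$ and $g$. Since $2d\le m$, there are at most $V$ candidates for $y$, so at most $V$ polynomials satisfy (b).

In total, at most $\ell p^{d/2}$ polynomials are bad. On the other hand, the number of monic irreducible polynomials of degree $d$ over $\F_p$ is at least $(p^d-2p^{d/2})/d\ge p^d/(2d)$. This is larger, because $2d\ell\le2d^2<2^{d/2}$ for $d\ge41$. Fix an $f$ that is not bad.

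Let $\alpha$ be the class of $T$ in the field $E=\F_p[T]/(f)$, let $\psi:E\to\F_p$ be any nonzero $\F_p$-linear functional, and set $h^p_j=\psi(\alpha^j)$. Then
\[
\Phi_p(u)_j=\psi\big(\alpha^j\,u(\alpha)\big).
\]
We verify the three properties in turn.
\begin{enumerate}
\item The map $\Phi_p$ factors through $u\mapsto u(\alpha)\in E$, so its rank is at most $d$.
\item If $u(\alpha)\ne0$, then the elements $\alpha^ju(\alpha)$ with $0\le j<d$ span $E$, and so $\Phi_p(u)\ne0$. Every vector in the kernel is thus a multiple of $f$. Since (a) fails for $f$, every nonzero such vector has weight more than $s$.
\item If $y=\Phi_p(u)$, then $\varphi_y(g)=\psi(g(\alpha)u(\alpha))$ for every polynomial $g$ of degree less than $2d$. This vanishes whenever $f$ divides $g$. Since (b) fails for $f$, either $y=0$ or $y$ has weight more than $s$. \qed
\end{enumerate}

\end{document}
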